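# Characterizable groups and their Pontryagin biduals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an intrinsic necessary and sufficient condition for a Polish abelian group to be isomorphic to a characterized subgroup $G_{\mathbf u}$ of a compact metrizable group. We also determine all groups of the form $G_{\mathbf u}^{\wedge\wedge}/G_{\mathbf u}$. They are exactly the countable intersections of characterized subgroups, and each of them already arises from a sequence of integers. This answers Gabriyelyan's question on the reflexivity of $G_{\mathbf u}$. It also answers, negatively, Außenhofer's question whether the dual of every metrizable abelian group is reflexive.

## 1. Introduction

All groups are abelian and Hausdorff. We write $\mathbb T=\mathbb R/\mathbb Z$, and $\|t\|$ is the distance from $t\in\mathbb T$ to $0$. The dual $G^\wedge$ carries the compact-open topology. The evaluation map is $\alpha=\alpha_G:G\to G^{\wedge\wedge}$, and $G$ is *reflexive* if $\alpha$ is a topological isomorphism. A *$k_\omega$-group* is a group whose topology is the inductive limit of an increasing sequence of compact subsets.

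Let $X$ be a compact metrizable group and $\mathbf u=(u_n)$ a sequence in $X^\wedge$. The subgroup *characterized* by $\mathbf u$ is
$$s_{\mathbf u}(X)=\{x\in X:u_n(x)\to0\}.$$
The topology of $X$ and the seminorm $\sup_n\|u_n(x)\|$ together make it a Polish group $G_{\mathbf u}$. In the same way, a countable intersection $\bigcap_k s_{\mathbf v^k}(X)$ is a Polish group, with one seminorm for each $k$. A Polish group is *characterizable* if it is isomorphic to some $G_{\mathbf u}$. We call it *countably characterizable* if it is isomorphic to such an intersection.

### Previous results

Gabriyelyan [G1] described characterized subgroups as projections of dually closed subgroups of $X\times c_0(\mathbb T)$ whose coordinates are the characters $u_n$. He deduced that $G_{\mathbf u}$ is Polish and locally quasi-convex, and proved that it is the dual of a $k_\omega$-group. That description involves the sequence itself, and these intrinsic consequences do not suffice for characterizability.

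The best sufficient conditions known to me are the following.

- Every countable subgroup of $X$ is characterized [BDS, DK, BSW].
- Every locally compact Polish group is characterizable. Conversely, characterizable groups of finite exponent are locally compact [G2].
- Countable products of locally compact Polish groups are countably characterizable [G3]. That paper also extends the duality theorem to countably many sequences.

The recent papers [FKLT, L] study complexity and Polishability for ideal convergence, which is a different direction.

As for the second dual, [G1] observes that $G_{\mathbf u}^{\wedge\wedge}=G_{\mathbf u}\oplus Y$ for some Polish group $Y$. Its Question 5 asks whether $G_{\mathbf u}$ can fail to be reflexive. Außenhofer [A] constructed non-reflexive locally quasi-convex Polish groups $L^p_{\mathbb Z}[0,1]$, but their duals are reflexive. She asked whether the dual of every metrizable group is reflexive ([A, Question 5.23]; see also [CFHT, §5]). I know of no earlier answer to either question.

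### New results

**Definition.** A topological group $G$ is *flat* if every neighbourhood of $0$ contains neighbourhoods $U,V$ of $0$ with the following property: for every $g\in U$ and every sequence $(h_n)$ in $V$, there are $m<n$ such that both elements $g\pm(h_n-h_m)$ lie in $U$.

A group $H$ is *compactly determined* if it has a compact subset $K$ such that every homomorphism $H\to\mathbb T$ with continuous restriction to $K$ is continuous.

**Theorem A.** *Let $G$ be a Polish abelian group.*

1. *$G$ is characterizable if and only if it is flat and isomorphic to the dual of a compactly determined $k_\omega$-group.*
2. *$G$ is countably characterizable if and only if it is flat and isomorphic to the dual of a $k_\omega$-group.*

This concerns $G$ as a topological group; the compact group containing it is constructed in the proof. In the next theorem the compact group is prescribed. Call $G^{\wedge\wedge}/\alpha(G)$ the *defect* of $G$.

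**Theorem B.**

1. *If $G$ is countably characterizable, then $G^{\wedge\wedge}=\alpha(G)\oplus Y$ topologically, where $Y$ is countably characterizable.*
2. *Let $Y$ be any countably characterizable group and $X$ any compact metrizable group of infinite exponent. There is a sequence $\mathbf u$ in $X^\wedge$ such that $s_{\mathbf u}(X)$ is dense in $X$, and $G_{\mathbf u}$ is totally disconnected with defect isomorphic to $Y$.*

For example, a characterized subgroup of the circle can have index two in its bidual.

**Corollary C.**

1. *For a compact metrizable group $X$, all the groups $G_{\mathbf u}$ are reflexive if and only if $X$ has finite exponent.*
2. *There is a sequence of integers $\mathbf u$ such that the groups $G_{\mathbf u},G_{\mathbf u}^\wedge,G_{\mathbf u}^{\wedge\wedge},\dots$ are pairwise non-isomorphic. In particular, none of them is reflexive.*
3. *A separable real Banach space is characterizable if and only if it is isomorphic to a subspace of $c_0$.*

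**Sources of the methods.** Flatness and Lemma 3.1 are modelled on the description of subspaces of $c_0$ by Godefroy, Kalton and Lancien [GKL]. Homotopy classes of circle-valued maps appear as an obstruction to reflexivity in Pestov's work on free abelian topological groups [P]. Section 6 extends the method used for countable subgroups in [BDS, DK, BSW].

## 2. Standard facts

For a character $\chi$ and a set $V$, put $\|\chi\|_V=\sup_{g\in V}\|\chi(g)\|$. A *null sequence* is a sequence converging to $0$.

**(F1)** Let $G$ be Polish. Then $G^\wedge$ is a $k_\omega$-group [A, C]. Its relatively compact subsets are the equicontinuous ones. These include $\{\chi:\|\chi\|_V\le1/4\}$ for each neighbourhood $V$ of $0$. On an equicontinuous set, the topology is that of pointwise convergence on any dense subset of $G$, and so is metrizable. Consequently $G^{\wedge\wedge}$ is Polish, and a homomorphism $G^\wedge\to\mathbb T$ is continuous if it preserves null sequences. Also, $\alpha_H$ is continuous whenever $H$ is a $k$-space [A].

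**(F2)** If two Polish groups admit injective Borel homomorphisms into a Polish group with the same image, the induced isomorphism between them is topological [K, 9.10 and 15.2].

**(F3)** (Kronecker's theorem.) Let $X$ be compact. Any homomorphism from a subgroup of $X$ to $\mathbb T$ can be approximated on finite sets by elements of $X^\wedge$.

**(F4)** If $\|it\|\le\eta\le1/4$ for $1\le i\le m$, then $\|t\|\le\eta/m$.

We also use McShane's theorem: a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant. Finally, every continuous map from a finite-dimensional torus to $\mathbb T$ is homotopic to a unique character.

## 3. Flat groups

In the three lemmas of this section, $G$ is a flat Polish group. The aim is to replace a compact subset of $G^\wedge$ by a single null sequence.

**Lemma 3.1.** *Let $S\subset G^\wedge$ be compact. There are neighbourhoods $U,V$ of $0$, with $\|\chi\|_U,\|\chi\|_V\le1/8$ for all $\chi\in S$, such that the following holds. For every $\chi\in S$ and $\varepsilon>0$, all $\psi\in S$ sufficiently close to $\chi$ satisfy*
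$$\|\psi-\chi\|_V\le\|\psi\|_U-\|\chi\|_U+\varepsilon.$$

*Proof.* By equicontinuity, there is a neighbourhood on which all members of $S$ are bounded by $1/8$. Take $U,V$ inside it as in the definition of flatness.

Suppose that $\psi_n\to\chi$ in $S$ and that every $\psi_n$ violates the inequality. Put $\delta=\varepsilon/5$. Choose $g\in U$ and $h_n\in V$ with
$$\|\chi(g)\|>\|\chi\|_U-\delta,\qquad \|(\psi_n-\chi)(h_n)\|>\|\psi_n-\chi\|_V-\delta.$$
After passing to a subsequence, the numbers
$$\|\chi(h_n-h_m)\|,\qquad\|(\psi_n-\chi)(h_m)\|,\qquad\|(\psi_n-\chi)(g)\|$$
are less than $\delta$ whenever $m<n$.

Choose $m<n$ such that $g\pm h\in U$, where $h=h_n-h_m$. Since $\|\psi_n(g)\|\le1/8$ and $\|\psi_n(h)\|\le1/4$, a suitable choice of sign gives
$$\|\psi_n\|_U\ge\|\psi_n(g)\|+\|\psi_n(h)\|>\|\chi\|_U+\|\psi_n-\chi\|_V-5\delta.$$
This is a contradiction. ∎

For a countable group $\Delta$, let $\widehat\Delta$ be the compact metrizable group $\operatorname{Hom}(\Delta,\mathbb T)$.

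**Lemma 3.2.** *Let $S\subset G^\wedge$ be compact and $C\subset G^\wedge$ countable. There are a countable group $\Delta$ with $C\subset\Delta\subset\langle S\cup C\rangle$ and a sequence $\mathbf u$ in $\Delta$ such that:*

- *$\Delta\cap S$ is dense in $S$, and $\mathbf u$ is null in $G^\wedge$;*
- *every $x\in s_{\mathbf u}(\widehat\Delta)$ extends to a homomorphism $\langle S\cup C\rangle\to\mathbb T$ whose restriction to $S$ is continuous.*

*Proof.* Take $U,V$ from Lemma 3.1. Put $\sigma(\chi)=\sum_i2^{-i}\|\chi(g_i)\|$, where $(g_i)$ is dense in $G$. This group norm induces the topology of every equicontinuous set.

*Approximating sequences.* For each $k\ge1$ we construct a finite cover of $S$ by compact sets $N\subset S$. Each set has a *centre* $\chi_N\in N$ such that, for all $\psi\in N$,
$$\sigma(\psi-\chi_N)\le4^{-k},\qquad \|\psi-\chi_N\|_V\le\|\psi\|_U-\|\chi_N\|_U+2^{-k}.\tag{1}$$
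Lemma 3.1 and compactness give the first cover. Applied inside each set of level $k$, they express it as a finite union of sets of level $k+1$.

For each $\chi\in S$, fix a decreasing sequence of these sets containing $\chi$, one from each level. Let $\chi^1,\chi^2,\dots$ be their centres. Then $\sigma(\chi-\chi^k)$ and $\sigma(\chi^{k+1}-\chi^k)$ are at most $4^{-k}$. Put
$$\varepsilon_k(\chi)=\|\chi^{k+1}-\chi^k\|_V+2^{-k}.$$
The second inequality of (1) telescopes, so
$$\sum_k\varepsilon_k(\chi)\le3,\qquad \|\chi-\chi^k\|_V\le\sum_{j\ge k}\varepsilon_j(\chi)\longrightarrow0.\tag{2}$$

*The sequence $\mathbf u$.* Let $T_k$ consist of $0$, the centres of level at most $k+1$, the first $k$ elements of $C$, and their negatives. Let $\Delta_k$ be the set of sums of $2^{k+1}$ elements of $T_k$. Then $\Delta=\bigcup_k\Delta_k$ is a countable group containing $C$ and all the centres. Let $\mathbf u$ list successively the finite sets
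$$E_k=\{\rho\in\Delta_k:\|\rho\|_V\le1/4,\ \sigma(\rho)\le2^{-k}\}.$$
By (F1), $\mathbf u$ is null in $G^\wedge$.

*Extension.* Let $x\in s_{\mathbf u}(\widehat\Delta)$. Then
$$\eta_k=\sup\{\|x(\rho)\|:\rho\in E_j,\ j\ge k\}\longrightarrow0.$$
Consider only those $k\ge2$ for which $\eta_k\le1/4$.

Fix $\chi\in S$ and put $m=\max(1,\lfloor1/(4\varepsilon_k(\chi))\rfloor)$. Then $1/(8\varepsilon_k(\chi))\le m\le2^k$, and $i(\chi^{k+1}-\chi^k)\in E_k$ for $1\le i\le m$. By (F4),
$$\|x(\chi^{k+1})-x(\chi^k)\|\le8\eta_k\varepsilon_k(\chi).$$
Hence $\phi(\chi)=\lim_kx(\chi^k)$ exists, and $\|\phi(\chi)-x(\chi^k)\|\le24\eta_k$.

If $\chi,\psi\in S$ and $\sigma(\chi-\psi)\le4^{-k}$, then $\chi^k-\psi^k\in E_k$. Therefore $\|\phi(\chi)-\phi(\psi)\|\le49\eta_k$. So $\phi$ is continuous on $S$.

Finally, suppose that $\sum_{i=1}^l\pm\chi_i=c$, with $\chi_i\in S$ and $c\in\Delta$. By (2), the element
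$$\sum_i\pm\chi_i^k-c=\sum_i\pm(\chi_i^k-\chi_i)$$
belongs to $E_k$ for all large $k$. Thus $\sum_i\pm\phi(\chi_i)=x(c)$. It follows that $\phi$ and $x$ have a common extension to a homomorphism on $\langle S\rangle+\Delta=\langle S\cup C\rangle$. ∎

**Lemma 3.3.** *Let $H'\le G^\wedge$ be the union of compact sets $S_1\subset S_2\subset\cdots$, and let $C\subset H'$ be countable. There are a countable group $\Delta$ with $C\subset\Delta\subset H'$ and sequences $\mathbf u^i$ in $\Delta$, null in $G^\wedge$, with the following properties. Each $\Delta\cap S_i$ is dense in $S_i$. Every $x\in\bigcap_i s_{\mathbf u^i}(\widehat\Delta)$ extends to a homomorphism on $H'$ that is continuous on each $S_i$.*

*Proof.* Put $\Delta^0=C$. Apply Lemma 3.2 to $S_i$ and $\Delta^{i-1}$ to obtain $\Delta^i$ and $\mathbf u^i$. Let $\Delta=\bigcup_i\Delta^i$. The extensions of $x|_{\Delta^i}$ and $x|_{\Delta^{i+1}}$ agree on $\Delta^i$, and hence on $S_i$ by continuity. So the extensions are compatible. ∎

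### Proof of Theorem A

*Sufficiency in (2).* Let $G=H^\wedge$ be flat, where $H$ is the inductive limit of compact sets $K_i$. Apply Lemma 3.3 to $S_i=\alpha_H(K_i)$.

The evaluation map $j:G\to\widehat\Delta$ is continuous, and its image lies in $\bigcap_i s_{\mathbf u^i}(\widehat\Delta)$. It is injective because $\Delta\cap S_i$ is dense in $S_i$. Let $x$ belong to the intersection, and let $\phi$ be its extension. Then $g=\phi\circ\alpha_H$ is continuous on each $K_i$. So $g\in G$ and $j(g)=x$. Now apply (F2).

*Sufficiency in (1).* Suppose in addition that $K$ is a compact set determining $H$. Every homomorphism $H\to\mathbb T$ vanishing on $K$ is continuous. The compact group $\operatorname{Hom}(H/\langle K\rangle,\mathbb T)$ is therefore a continuous image of a subspace of $G$. It has a countable network and so is metrizable. Thus $H/\langle K\rangle$ is countable, and $H=\langle K\cup C\rangle$ for a countable set $C$. Repeat the preceding argument, using Lemma 3.2 for $\alpha_H(K)$ and $\alpha_H(C)$.

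*Necessity of flatness.* Let $G=\bigcap_k s_{\mathbf v^k}(X)$, and let $\nu$ be a compatible group norm on $X$. A neighbourhood base of $G$ consists of the sets
$$U_\varepsilon=\{g\in G:\nu(g)<\varepsilon,\ \sup_i\|u_i(g)\|<\varepsilon\},$$
where $\mathbf u$ interleaves finitely many of the $\mathbf v^k$.

Let $g\in U_\varepsilon$ and $h_n\in U_{\varepsilon/3}$. Choose $i_0$ with $\|u_i(g)\|<\varepsilon/4$ for $i>i_0$. For these $i$, every difference $h=h_n-h_m$ satisfies $\|u_i(g\pm h)\|\le11\varepsilon/12$. By compactness, we can choose $m<n$ so that $h$ is arbitrarily close to $0$ in $X$. This secures the finitely many remaining inequalities. Hence $g\pm h\in U_\varepsilon$.

*Necessity of a predual.* This is essentially in [G1, G3]; here is a short argument. We may assume that $G$ is dense in $X$. Give $X^\wedge=\{\gamma_1,\gamma_2,\dots\}$ the topology of pointwise convergence on $G$. Let $T_k$ be the compact set consisting of $0,\gamma_1,\dots,\gamma_k$, all terms of $\mathbf v^1,\dots,\mathbf v^k$, and their negatives. Let $S_k$ be its $k$-fold sumset.

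Let $H$ be $X^\wedge$ with the inductive limit topology of the $S_k$. Then $H\times H$ is the inductive limit of the compact sets $S_k\times S_k$, and $S_k-S_k\subset S_{2k}$. Thus $H$ is a $k_\omega$-group.

The sum map $T_k^k\to S_k$ is a quotient map. So $x\in X$ is continuous on $S_k$ exactly when it is continuous on $T_k$, that is, when $x\in\bigcap_{i\le k}s_{\mathbf v^i}(X)$. Uniform convergence on the $S_k$ gives the Polish topology of $G$. Hence $H^\wedge=G$. If there is only one sequence, then $T_1$ determines $H$. ∎

### Proof of Theorem B(1)

Write $G=\bigcap_k s_{\mathbf v^k}(X)$, and let $\Gamma$ be the image of $X^\wedge$ in $G^\wedge$. Each $\mathbf v^k$ is null in $G^\wedge$. Therefore every $\phi\in G^{\wedge\wedge}$ agrees on $\Gamma$ with evaluation at a unique point of $G$. This gives
$$G^{\wedge\wedge}=\alpha(G)\oplus\Gamma^\perp,$$
and the sum is topological by (F2).

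Apply Lemma 3.3 to a $k_\omega$-decomposition of $G^\wedge$, with $C=\Gamma$. Restriction to $\Delta$ identifies $G^{\wedge\wedge}$ with $\bigcap_i s_{\mathbf u^i}(\widehat\Delta)$. The subgroup $\Gamma^\perp$ is obtained by adding the constant sequences $(\gamma,\gamma,\dots)$ for $\gamma\in\Gamma$. By (F2), it is countably characterizable. ∎

## 4. A group associated with a metric space

Let $(M,d)$ be an infinite metric space. Suppose that $h:M\to[1,\infty)$ is $1$-Lipschitz and that every set $\{h\le t\}$ is finite. For $n\ge0$ put
$$B_n=\{z\in M:2^n\le h(z)<2^{n+2}\}.$$
Let $\Phi_n$ be the set of real $1$-Lipschitz functions on $M$ that vanish outside $B_n$. It is a symmetric polytope with nonempty interior in $\mathbb R^{B_n}$. Writing $\langle\varphi,x\rangle=\sum_z x(z)\varphi(z)$, define
$$p_n(x)=\max_{\varphi\in\Phi_n}\langle\varphi,x\rangle,\qquad \Lambda=\{x\in\mathbb Z^M:p_n(x)\to0\},\qquad |x|=\sup_np_n(x).$$
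The group $\Lambda$ is a closed subgroup of the $c_0$-sum of the normed spaces $(\mathbb R^{B_n},p_n)$, so it is Polish. It is totally disconnected because its integer coordinates are continuous.

For $f:M\to\mathbb T$ and $0<r\le1/2$, put
$$L_n^r(f)=\max\left\{\frac{\|f(z)-f(z')\|}{d(z,z')}:z,z'\in B_n,\ 0<d(z,z')\le r\right\},\qquad L^r(f)=\sum_nL^r_n(f),$$
with $\max\emptyset=0$. For real functions we use the same notation, with absolute values. Let $e_z\in\Lambda$ be the indicator of $z$.

**Lemma 4.1.** *Finitely supported elements are dense in $\Lambda$. The formula $f(z)=\chi(e_z)$ identifies $\Lambda^\wedge$ with the set of functions $f:M\to\mathbb T$ such that $L^r(f)<\infty$ for some $r$. A set of characters is equicontinuous if and only if some $L^r$ is bounded on it.*

*Proof.* Call $e_z-e_{z'}$ a *dipole* of length $d(z,z')$. Suppose that, for each $n$, $y_n$ is a sum of dipoles in $B_n$ of total length at most $l$. Since $B_k\cap B_n=\emptyset$ for $|k-n|\ge2$,
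$$\sup_kp_k\Big(\sum_ny_n\Big)\le3l.\tag{3}$$

Every $x\in\mathbb Z^M$ agrees on $B_n$ with the sum of a finite family $\mathcal D_n$ of dipoles of total length $p_n(x)$. To see this, adjoin to $B_n$ a nearest point of $M\setminus B_n$ for each point of $B_n$. On this finite set, minimize the cost of a nonnegative flow whose divergence on $B_n$ is $x$, with edge costs $d$. The dual linear program is the one defining $p_n(x)$. The constraint matrix is a submatrix of a directed incidence matrix, so it is totally unimodular. Hence there is an integral optimal flow.

Now let $x\in\Lambda$, and suppose that $p_n(x)<1/2$ for $n\ge N$. Say that a dipole *crosses* $t$ if exactly one of its endpoints satisfies $h<t$. The levels it crosses form an interval no longer than the dipole. So for $n\ge N$ we can choose $t_n\in[2^n,2^n+1]$ crossed by no member of $\mathcal D_n$ and, if $n>N$, by no member of $\mathcal D_{n-1}$. If $N=0$, take $t_0=1$. Then
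$$x^{(n)}=x\cdot1_{\{t_n\le h<t_{n+1}\}}$$
is a sum of dipoles in $B_n$ of total length at most $p_n(x)$. By (3), $|x\cdot1_{\{h\ge t_n\}}|\to0$. This proves density.

If $x$ is finitely supported and $|x|<r$, we can take $N=0$, and all the dipoles have length less than $r$. Therefore
$$\|\langle f,x\rangle\|\le L^r(f)\,|x|.$$
So a bound on $L^r$ yields an equicontinuous set of characters.

Conversely, suppose that $\|\chi(x)\|\le1/4$ whenever $|x|\le3r$, and let $f(z)=\chi(e_z)$. For each $n$ with $L_n^r(f)>0$, choose a dipole $y_n$ of length $l_n\le r$ that attains this maximum. Orient it so that $\chi(y_n)$ is represented by $\beta_n=l_nL_n^r(f)\in[0,1/4]$. Put $k_n=\lfloor r/l_n\rfloor\ge r/(2l_n)$.

Add up $k_n$ copies of each $y_n$, one dipole at a time. By (3), all partial sums have norm at most $3r$. The corresponding real sums of the $\beta_n$ therefore avoid $(1/4,3/4)$. Their steps are at most $1/4$, so they never exceed $1/4$. Hence $L^r(f)\le1/(2r)$. ∎

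In particular, a pointwise convergent sequence of functions with bounded $L^r$ converges in $\Lambda^\wedge$. Let $\Gamma_0\le\Lambda^\wedge$ be the group of finitely supported functions.

**Lemma 4.2.**

1. *$\Lambda^{\wedge\wedge}=\alpha(\Lambda)\oplus\Gamma_0^\perp$ topologically.*
2. *If $\tilde f:M\to\mathbb R$ and $L^r(\tilde f)<\infty$, then $\tilde f\bmod1$ lies in the closure of $\Gamma_0$.*

*Proof.* (1) Let $\phi\in\Lambda^{\wedge\wedge}$. For each $z$, the functions supported at $z$ form a circle in $\Lambda^\wedge$. Hence there is a unique $x\in\mathbb Z^M$ with $\phi(f)=\langle f,x\rangle$ for $f\in\Gamma_0$.

Choose $\varphi_n\in\Phi_n$ with $\langle\varphi_n,x\rangle=\min(p_n(x),1/2)$. These functions tend to $0$ pointwise and satisfy $L^r(\varphi_n)\le3$. So $\varphi_n\bmod1$ tends to $0$ in $\Lambda^\wedge$. Applying $\phi$ gives $p_n(x)\to0$, that is, $x\in\Lambda$. This proves the algebraic decomposition, which is topological by (F2).

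(2) Put $\psi_k=k\min(1,(2-2^{-k}h)^+)$. This function is $1$-Lipschitz and finitely supported. It is constant on $B_n$ unless $n\in\{k-1,k\}$. The finitely supported functions
$$\max(-\psi_k,\min(\tilde f,\psi_k))$$
converge pointwise to $\tilde f$, and their $L^r$ is at most $L^r(\tilde f)+2$. ∎

## 5. Prescribing the defect

**Proposition 5.1.** *For every countably characterizable group $Y$, the space $M$ can be chosen so that $\Gamma_0^\perp\cong Y$.*

The model case is a net in the plane whose mesh tends to $0$ at infinity. A character of $\Lambda$ then has a winding number at infinity. For general $Y$ we replace the large circles of the plane by tori, and allow the winding number to jump at a prescribed cost.

### The space

Put $K=\mathbb T^{\mathbb N}$ and $P=K^\wedge$. We can write $Y=\bigcap_{k\ge1}s_{\mathbf v^k}(K)$. Indeed, embed the original compact group in $K$, extend the given characters, and add a constant sequence for each element of its annihilator. After prefixing one term to each sequence, we may assume that every element of $P$ occurs as a term.

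Enumerate the doubly indexed family $(v_j^k)$ as $a_1,a_2,\dots$, and let $w_n\ge1$ be the upper index of $a_n$. Then
$$Y=\{y\in K:\text{for every }w,\ a_n(y)\to0\text{ as }n\to\infty\text{ with }w_n\le w\}.\tag{4}$$

Let $s_1,s_2,\dots$ be the coordinates of $\mathbb T^{\mathbb N}$, and let $\mathbb T_n$ be its $n$th coordinate circle. Put $K_0=\{0\}$ and
$$K_n=\{(a_1(y),\dots,a_n(y),0,0,\dots):y\in K\}.$$
This is a closed connected subgroup of $\mathbb T^n$, hence a torus. We identify its dual with $\langle a_1,\dots,a_n\rangle\le P$, so that $s_i$ corresponds to $a_i$ for $i\le n$. Both $K_{n-1}$ and $K_n$ lie in $K_{n-1}\oplus\mathbb T_n$.

Define the *pieces*
$$I_n=[2^n,2^{n+1}]\times K_n\quad(n\ge0),\qquad J_n=\{2^n\}\times(K_{n-1}\oplus\mathbb T_n)\quad(n\ge1),$$
and let
$$Z=I_0\cup J_1\cup I_1\cup J_2\cup\cdots\subset[1,\infty)\times\mathbb T^{\mathbb N}.$$
In this order, each piece after the first meets the union of its predecessors in a connected subset of the immediately preceding piece.

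Let $h$ be the first coordinate. Give a piecewise smooth path in $Z$ the length
$$\int\Big(|dh|+\sum_n\lambda_n(h)\,|ds_n|\Big),\qquad \lambda_n(h)=\frac1{w_n}+(h-2^n)^+.$$
Let $d$ be the resulting length metric. Then $h$ is $1$-Lipschitz and $s_n$ is $w_n$-Lipschitz. On each compact set $\{h\le t\}$, the metric induces the usual topology. The circle $O_n=\{2^n\}\times\mathbb T_n$ has length $1/w_n$.

Choose a finite $2^{-n}$-dense subset of each $I_n$ and each $J_n$. Also mark $2^n$ equally spaced points on each $O_n$. Let $M$ consist of all these points, and form $\Lambda$ as in Section 4. Put $Z_N=Z\cap\{h\ge2^N\}$.

### The degree

**Lemma 5.2.** *There is a homomorphism $\deg:\Lambda^\wedge\to P$ with the following properties.*

1. *The function $f_n=s_n|_M$ belongs to $\Lambda^\wedge$, and $\deg f_n=a_n$. Moreover, $f_n\to0$ as $n\to\infty$ with $w_n$ bounded.*
2. *$\Gamma_0\subset\ker\deg\subset\overline{\Gamma_0}$.*
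3. *For each $y\in Y$, the map $f\mapsto(\deg f)(y)$ is continuous.*

*Proof.* Suppose that $L^r(f)\le L$. Any two points at distance at most $r$ lie in a common $B_n$. Hence $f$ is Lipschitz with constant $\max(L,1/r)$.

Extend the real and imaginary parts of $e^{2\pi if}$ to $Z$ by McShane's theorem. Every point of $Z_N$ is within $2^{-N}$ of $M$, so the extension has modulus at least $1/2$ on $Z_N$ for large $N$. Taking its argument gives an $A$-Lipschitz map
$$F:Z_N\to\mathbb T,\qquad F=f\text{ on }M\cap Z_N.$$
Here $A$ and $N$ depend only on $L$ and $r$. We take $N\ge1$ so large that $A2^{-N}\le1/4$ and $2^{-N}\le r$.

For $n\ge N$, the restrictions of $F$ to the slices $\{t\}\times K_n$ of $I_n$ are all homotopic to one character $\kappa_n\in P$. For $n>N$, the restriction of $F$ to $J_n$ is homotopic to $\gamma+c_ns_n$, where $\gamma\in K_{n-1}^\wedge$ and $c_n\in\mathbb Z$. Restricting to $K_{n-1}$ and to $K_n$ gives
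$$\gamma=\kappa_{n-1},\qquad \kappa_n=\kappa_{n-1}+c_na_n.$$

The integer $c_n$ is the winding number of $F$ on $O_n$. The arcs between consecutive marked points have length $2^{-n}/w_n\le r$, and $F$ varies by at most $1/4$ along each arc. Summing the increments of $f$ between marked points gives $|c_n|\le L_n^r(f)/w_n$. Consequently
$$\sum_{n>N}w_n|c_n|\le L.\tag{5}$$
So $\kappa_n$ is eventually constant. Define $\deg f$ to be its eventual value. Thus
$$\deg f=\kappa_k+\sum_{n>k}c_na_n\qquad(k\ge N).\tag{6}$$

Two Lipschitz extensions of $f$ differ by $O(2^{-n})$ on $I_n$, and so are homotopic there for large $n$. Therefore any Lipschitz extension to some $Z_N$ computes $\deg f$. It follows that $\deg$ is a homomorphism and vanishes on $\Gamma_0$.

(1) Take $r=1/2$. We have $L_k^r(f_n)\le w_n$ for all $k$, and $L_k^r(f_n)=0$ for $k\le n-2$. Let $k\ge n+2$. Along any path of length at most $1$ starting in $B_k$,
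$$\lambda_n(h)\ge2^k-1-2^n\ge2^{k-1}.$$
Thus $L_k^r(f_n)\le2^{1-k}$, and altogether $L^r(f_n)\le3w_n+1$. Also $f_n\to0$ pointwise, which proves the convergence assertion. The extension $s_n$ gives $\deg f_n=a_n$.

(2) Suppose that $\deg f=0$. After increasing $N$, the map $F$ is null-homotopic on each of the pieces $J_N,I_N,J_{N+1},\dots$. It therefore has a real lift on each of them. Since the successive intersections are connected, we can adjust these lifts by integers to obtain a continuous lift $\tilde F:Z_N\to\mathbb R$.

Let $\tilde f:M\to\mathbb R$ be a lift of $f$ that agrees with $\tilde F$ on $M\cap Z_N$. Decrease $r$ so that $2Ar<1/2$. Suppose that $n>N$ and that $z,z'\in B_n$ satisfy $d(z,z')\le r$. They are joined by a path of length less than $2r$, which must lie in $Z_N$. Hence
$$|\tilde f(z)-\tilde f(z')|=\|f(z)-f(z')\|.$$
Thus $L^r(\tilde f)<\infty$, and Lemma 4.2(2) applies.

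(3) Let $g_j\to0$ in $\Lambda^\wedge$. By Lemma 4.1, we have $L^r(g_j)\le L$ for some $r$ and $L\ge1$. So the same $A$ and $N$ work for all $j$.

Fix $k\ge N$. For large $j$ we have $\|g_j\|<1/4$ on the finite set $M\cap I_k$. The extension of $g_j$ then omits the value $1/2$ on $I_k$, so its character $\kappa_k$ is $0$. By (5) and (6),
$$\limsup_j\|(\deg g_j)(y)\|\le L\sup\{\|a_n(y)\|:n>k,\ w_n\le L\}.$$
By (4), the right side tends to $0$ as $k\to\infty$. Continuity follows from (F1). ∎

*Proof of Proposition 5.1.* The map $\deg$ is surjective by Lemma 5.2(1). Every $\phi\in\Gamma_0^\perp$ vanishes on its kernel by Lemma 5.2(2). Hence $\phi(f)=(\deg f)(y)$ for a unique $y\in K$. Since $a_n(y)=\phi(f_n)$, Lemma 5.2(1) and (4) give $y\in Y$.

Conversely, every $y\in Y$ defines an element of $\Gamma_0^\perp$, by parts (2) and (3) of the lemma. Thus $\phi\mapsto y$ is a continuous injective homomorphism $\Gamma_0^\perp\to K$ with image $Y$. Apply (F2). ∎

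## 6. Embedding into a prescribed compact group

**Proposition 6.1.** *Let $\Lambda$ be as in Section 4. Let $X$ be compact metrizable of infinite exponent, and let $C\le X$ be countable. There is a sequence $\mathbf u$ in $X^\wedge$ such that $C\subset s_{\mathbf u}(X)$ and $G_{\mathbf u}\cong C\times\Lambda$, where $C$ is given the discrete topology.*

*Proof.* **Step 1: describing $\Lambda$ by characters.** Enumerate $M$, so that $\Lambda\subset\mathbb Z^{\mathbb N}$. Each coordinate is bounded by a multiple of the norm. Hence there are integers $1\le b_1\le b_2\le\cdots$ such that
$$\max_{j\le n}|x_j|\le b_n|x|/n\qquad(x\in\Lambda,\ n\ge1).\tag{7}$$
Put $\Omega=\{x\in\mathbb Z^{\mathbb N}:x_j=O(b_j)\}$, so that $\Lambda\subset\Omega$.

List the vertices of $\Phi_0,\Phi_1,\dots$ as real linear forms $\ell_1,\ell_2,\dots$. Then $x\in\Lambda$ if and only if $\ell_k(x)\to0$. Choose $i_k$ with $2^{-i_k}\sum_jb_j|\ell_k(e_j)|\le1/k$. List the characters
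$$2^{-i}\ell_k\bmod1\qquad(k\ge1,\ 0\le i\le i_k)$$
as $\xi_1,\xi_2,\dots$, inserting zeros so that $\xi_n$ depends only on $x_1,\dots,x_n$. Then
$$\Lambda=\{x\in\Omega:\xi_n(x)\to0\}.\tag{8}$$
The inclusion from left to right is clear. For $x$ in the right side and large $k$, we have $|2^{-i_k}\ell_k(x)|\le1/4$, and $\|2^{-i}\ell_k(x)\|\le1/4$ for all $i\le i_k$. Repeated doubling gives $|\ell_k(x)|=\|\ell_k(x)\|\to0$.

**Step 2: finite hulls.** For finite $F\subset X$, let
$$q(F)=\{z\in X:\|\gamma(z)\|\le1/4\text{ for all }\gamma\in X^\wedge\text{ with }\|\gamma\|_F<1/4\}.$$
This set contains $F\cup\{0\}$ and increases with $F$. By (F3), allowing discontinuous homomorphisms $\gamma$ does not change it. In particular, $q(F)\subset\langle F\rangle$. Its elements form an equicontinuous set of characters of the compact group $\operatorname{Hom}(\langle F\rangle,\mathbb T)$. So $q(F)$ is finite.

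Write $C$ as an increasing union of finite sets $C_n\ni0$. Suppose that $\theta_1,\dots,\theta_n\in X$ are linearly independent over $\mathbb Z$ modulo $C$. Put
$$[t]_n=\Big\{\sum_{j\le n}x_j\theta_j:x_j\in\mathbb Z,\ |x_j|\le t\Big\},\qquad F_n=C_n\cup[b_n]_n,\qquad Q_n=q(C_n)+[b_n]_n.$$
We claim that $q(F_n)\subset Q_n$. Let $c+\sum x_j\theta_j\in q(F_n)$, with $c\in C$. Testing with homomorphisms that vanish on all the $\theta_j$ gives $c\in q(C_n)$. If $|x_j|>b_n$, send $\theta_j$ to a number slightly larger than $1/(4|x_j|)$, and send $C$ and the other $\theta_i$ to $0$. This contradicts membership in $q(F_n)$ and proves the claim.

**Step 3: the induction.** For $k\ne0$, the subgroup $\{z:kz=0\}$ is not open, since $X$ is compact of infinite exponent. By Baire's theorem, the elements of infinite order modulo any given countable subgroup are therefore dense in $X$.

Let $\nu$ be a compatible group norm on $X$. Put $\delta_0=1$, and choose $\theta_1$ of infinite order modulo $C$. Given $\theta_1,\dots,\theta_n$, make the following choices in order.

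(a) Choose $0<\delta_n\le\delta_{n-1}/2$ such that $\nu\ge\delta_n$ on the nonzero elements of the finite set
$$R_n=q(C_{n+1})-q(C_{n+1})+[(n+1)b_{n+1}]_n.$$

(b) Choose a finite set $E_n\subset X^\wedge$, with $\|\gamma\|_{F_n}<1/4$ for $\gamma\in E_n$, such that
$$\max_{\gamma\in E_n}\|\gamma(z)\|\le1/4\quad\Longrightarrow\quad\operatorname{dist}(z,Q_n)<\delta_n/4.$$
This is possible by Step 2 and compactness.

(c) By (F3), choose $\gamma_n\in X^\wedge$ such that
$$\Big\|\gamma_n\Big(c+\sum_{j\le n}x_j\theta_j\Big)-\xi_n(x)\Big\|\le1/n\qquad(c\in C_n,\ |x_j|\le nb_n).$$

(d) Choose $\theta_{n+1}$ of infinite order modulo $C+\langle\theta_1,\dots,\theta_n\rangle$, so close to $0$ that
$$b_{n+1}\nu(\theta_{n+1})\le2^{-n-1}\delta_n,\qquad b_{n+1}\|\gamma(\theta_{n+1})\|\le2^{-n-1}$$
for all $\gamma\in\bigcup_{k\le n}(E_k\cup\{\gamma_k\})$.

Let $\mathbf u$ list successively the sets $E_n\cup\{\gamma_n\}$.

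**Step 4: identifying $s_{\mathbf u}(X)$.** Define
$$\iota:C\times\Omega\to X,\qquad\iota(c,x)=c+\sum_jx_j\theta_j.$$
If $|x_j|\le Ab_j$ for all $j$, the series converges by (d). Its tails $\tau_n=\sum_{j>n}x_j\theta_j$ satisfy
$$\nu(\tau_n)\le A2^{-n}\delta_n,\qquad\|\gamma(\tau_n)\|\le A2^{-n}\quad(\gamma\in E_n\cup\{\gamma_n\}).\tag{9}$$

Suppose that $\iota(c,x)=0$. For large $n$, the element $c+\sum_{j\le n}x_j\theta_j$ lies in $R_n$ and has norm less than $\delta_n$, so it is $0$. By independence, $c=0$ and $x=0$. Thus $\iota$ is injective. Also, (c) and (9) give
$$\gamma_n(\iota(c,x))-\xi_n(x)\longrightarrow0\qquad(c\in C,\ x\in\Omega).\tag{10}$$

Let $c\in C$ and $x\in\Lambda$, and fix $k\ge1$. By (7), for large $n$ the set $F_n$ contains the first $k$ multiples of $c$ and of $\sum_{j\le n}x_j\theta_j$. By (b), (F4) and (9),
$$\max_{\gamma\in E_n}\|\gamma(\iota(c,x))\|\le\frac1{2k}+A2^{-n}$$
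for large $n$. Together with (8) and (10), this shows that $\iota(C\times\Lambda)\subset s_{\mathbf u}(X)$.

Conversely, let $z\in s_{\mathbf u}(X)$. By (b), for all large $n$ there is $z_n\in Q_n$ with $\nu(z-z_n)<\delta_n/4$. Write
$$z_{n+1}=z'+x_{n+1}\theta_{n+1},\qquad z'\in q(C_{n+1})+[b_{n+1}]_n,\quad|x_{n+1}|\le b_{n+1}.$$
Then $z'-z_n\in R_n$, and $\nu(z'-z_n)<3\delta_n/4$ by (d). So $z'=z_n$. It follows that $z=\lim z_n=\iota(c,x)$ for some $c\in C$ and $x\in\Omega$. By (8) and (10), $x\in\Lambda$.

Thus $s_{\mathbf u}(X)=\iota(C\times\Lambda)$. On $C\times\Lambda$ the map $\iota$ is a pointwise limit of continuous maps, so it is Borel. Now (F2) gives $G_{\mathbf u}\cong C\times\Lambda$. ∎

### Proof of Theorem B(2)

By Lemma 4.2(1) and Proposition 5.1, there is a totally disconnected group $\Lambda$ as in Section 4 with defect $Y$. Apply Proposition 6.1 with $C$ dense in $X$. Discrete groups are reflexive, and duality commutes with finite products. So $G_{\mathbf u}\cong C\times\Lambda$ also has defect $Y$. ∎

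## 7. Proof of Corollary C

(1) If $X$ has finite exponent, all the $u_n$ take values in one finite subgroup of $\mathbb T$. Then $\bigcap_n\ker u_n$ is a compact open subgroup of $G_{\mathbf u}$ (compare [G2]). So $G_{\mathbf u}$ is locally compact and hence reflexive. If $X$ has infinite exponent, apply Theorem B(2) with $Y\ne0$.

(2) Apply Theorem B(2) with $X=Y=\mathbb T$. Write $G=G_{\mathbf u}$, and let $G^{(n)}$ be its $n$th dual. Since $G^{\wedge\wedge}\cong G\times\mathbb T$, induction gives
$$G^{(2n)}\cong G\times\mathbb T^n.$$
As $G$ is totally disconnected, the identity component of this group is $\mathbb T^n$. So the even duals are pairwise non-isomorphic. An isomorphism $G^{(i)}\cong G^{(j)}$ with $i<j$ would make the sequence of duals eventually periodic, which is therefore impossible.

(3) Let $E$ be a separable real Banach space. By Smith's theorem [S], $E$ is reflexive as a topological group, and $\varphi\mapsto\varphi\bmod1$ identifies $E^*$, with the topology of compact convergence, with $E^\wedge$. Every compact subset of $E^\wedge$ lies in a finite sum of copies of the dual unit ball, which is compact. Thus $E^\wedge$ is a compactly determined $k_\omega$-group with dual $E$.

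The space $c_0$ is flat. This follows by the argument used for $U_\varepsilon$ in Section 3, since bounded sequences in $c_0$ have coordinatewise convergent subsequences. Flatness passes to subgroups. By Theorem A, every closed subspace of $c_0$ is characterizable.

Conversely, suppose that $E\cong G_{\mathbf u}$, and write $u_n=\varphi_n\bmod1$. The sequence $(\varphi_n)$ is weak\*-null. By the definition of the topology of $G_{\mathbf u}$, after adding finitely many terms to $\mathbf u$ there is $\varepsilon>0$ such that $\sup_n|\varphi_n(x)|<\varepsilon$ implies $\|x\|_E\le1$. Hence $x\mapsto(\varphi_n(x))_n$ is an isomorphic embedding of $E$ into $c_0$. ∎
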